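# A short proof that TASEP converges to the KPZ fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matetski, Quastel and Remenik found a Fredholm determinant formula for TASEP with arbitrary right-finite initial data. They proved that rescaled TASEP converges to a Markov process, the KPZ fixed point, with determinantal transition probabilities. We give a short, self-contained proof of both results, for all upper semicontinuous initial data of at most linear growth. The TASEP formula is an ordinary determinant whose columns evolve independently. Asymptotics are needed only for finitely many wedges, where one dominated convergence argument suffices. Tightness and localization then follow from the one-point limit, because TASEP preserves unimodality of the difference of two height functions.

## 1. Results

Kernels are composed as operators, and $^*$ denotes the transpose. The operators $\chi_a$ and $\bar\chi_a$ multiply by $\mathbf 1_{(a,\infty)}$ and $\mathbf 1_{(-\infty,a]}$. As in [MQR, (A.1)], a Fredholm determinant means the series
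$$\det(I-K)_E=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{E^k}\det[K(s_i,s_j)]_{i,j\le k}\,ds .$$

### 1.1 The TASEP formula

A *height function* is a map $h:\mathbb Z\to\mathbb R$ with increments $\pm1$, interpolated linearly. There is a particle at $z$ when $h(z+1)>h(z)$. Each site has an independent rate one Poisson clock. If the clock at $z$ rings while $z$ is a local maximum, then $h(z)$ drops by $2$, so a particle jumps from $z-1$ to $z$. This defines TASEP, $(h_T)_{T\ge0}$. If there is a rightmost particle, we label the particles $X_T(1)>X_T(2)>\cdots$.

For integers $p,q$ put
$$J_T(p,q)=\frac1{2\pi i}\oint_{|w|=1}(2-w)^p\,w^{-q}\,e^{T(w-1)/2}\,dw ,$$
and define kernels on $\mathbb Z$ by
$$Q(\zeta,z)=2^{z-\zeta}\mathbf 1_{\zeta>z},\qquad \mathcal S_n(\zeta,z)=J_T(n,\,n+1+z-\zeta),\qquad \bar{\mathcal S}_n(\zeta,z)=J_T(n-1+z-\zeta,\,n).$$
The last two are $\mathcal S_{-T,-n}$ and $\bar{\mathcal S}_{-T,n}$ in [MQR]. Let $(\xi_k)$ be the random walk with transition matrix $Q$, and let $\sigma=\min\{k\ge0:\xi_k>X_0(k+1)\}$. Given distinct labels $n_1,\dots,n_m$, set
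$$K_T(i,z;j,z')=-\mathbf 1_{n_i<n_j}Q^{n_j-n_i}(z,z')+\sum_\zeta \mathcal S_{n_i}(\zeta,z)\,\mathbb E_{\xi_0=\zeta}\big[\bar{\mathcal S}_{n_j-\sigma}(\xi_\sigma,z');\ \sigma<n_j\big].$$

**Theorem A** ([MQR, Theorem 2.6]). *For every initial configuration with a rightmost particle, every $T\ge0$ and all $\alpha_1,\dots,\alpha_m$,*
$$\mathbb P\big(X_T(n_i)>\alpha_i\text{ for all }i\big)=\det(I-K_T)_{\{(i,z):\,z\le\alpha_i\}} .$$

### 1.2 The KPZ fixed point

For $\delta>0$, which is $\varepsilon^{1/2}$ in [MQR], define
$$\mathfrak h^\delta(t,x)=\delta\,h_{2t\delta^{-3}}(2\delta^{-2}x)+t\delta^{-2}.$$

Put $\Gamma(f)=\sup_x f(x)_+/(1+|x|)$. Let UC be the set of upper semicontinuous $f:\mathbb R\to[-\infty,\infty)$ with $f\not\equiv-\infty$ and $\Gamma(f)<\infty$. We say $f_n$ *hypo-converges* to $f$ if, for every $x$,

- $\limsup f_n(x_n)\le f(x)$ for every sequence $x_n\to x$, and
- $f_n(x_n)\to f(x)$ for some sequence $x_n\to x$.

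As in [MQR, §3.1], $f_n\to f$ *in* UC if in addition $\sup_n\Gamma(f_n)<\infty$. Continuity on UC means sequential continuity. Convergence in distribution is tested against bounded continuous functions.

For $t\ge0$ and any real $\kappa$ with $\kappa t+x>0$, let
$$S_{t,x}(v)=\frac1{2\pi i}\int_{\kappa+i\mathbb R}e^{t\omega^3/3+x\omega^2+v\omega}\,d\omega,\qquad S_{t,x}(v,u)=S_{t,x}(v-u). \tag{1}$$
This does not depend on $\kappa$. For $t=0$ it is the heat kernel $e^{x\partial^2}$, and we put $S_{0,0}=I$. For $t>0$,
$$S_{t,x}(v)=t^{-1/3}e^{2x^3/(3t^2)-vx/t}\operatorname{Ai}\big(t^{-1/3}(x^2/t-v)\big). \tag{2}$$

Fix $t>0$ and $f\in\mathrm{UC}$. Let $W$ be Brownian motion with $W_0=0$ and $\mathbb EW_s^2=2s$. Put
$$\tau^\pm(v)=\inf\{s\ge0: v+W_s\le f(\pm s)\},\qquad S^\pm_x(v,u)=\mathbb E\big[S_{t,x-\tau^\pm}(v+W_{\tau^\pm},u);\ \tau^\pm<\infty\big].$$
For $x_1<\dots<x_m$, the kernel $\mathbf K^{\mathrm{hypo}(f)}_{t,\mathrm{ext}}$ of [MQR, §4.1] is
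$$K^f_t(i,\cdot\,;j,\cdot)=-\mathbf 1_{i<j}S_{0,x_j-x_i}+(S^-_{-x_i})^*S_{t,x_j}+(S_{t,-x_i})^*S^+_{x_j}-(S^-_{-x_i})^*S^+_{x_j}. \tag{3}$$
For $\mathbf a\in\mathbb R^m$ write $F^f_t(\mathbf a)=\det(I-K^f_t)_{\{(i,u):\,u>a_i\}}$.

**Theorem B** ([MQR, Theorem 3.8, Definition 3.12, Theorem 3.13]).

1. *For $t>0$ and $f\in\mathrm{UC}$ there is a unique probability measure $P_t(f,\cdot)$ on the continuous functions in UC such that*
$$P_t\big(f,\{g: g(x_i)\le a_i\text{ for all }i\}\big)=F^f_t(\mathbf a)$$
*for all $x_1<\dots<x_m$ and all $\mathbf a$.*
2. *The kernels $P_t$ are Feller on UC, and $P_sP_t=P_{s+t}$. The associated Markov process $\mathfrak h$ is the KPZ fixed point.*
3. *Suppose $\mathfrak h^\delta(0,\cdot)$ is independent of the clocks and converges in distribution in UC to a possibly random $f$ as $\delta\to0$. Then for $0<t_1<\dots<t_k$, the vector $(\mathfrak h^\delta(t_j,\cdot))_{j\le k}$ converges in distribution to $(\mathfrak h(t_j,\cdot))_{j\le k}$, where $\mathfrak h(0,\cdot)=f$. The convergence holds in $\mathrm{UC}^k$ and in the locally uniform topology. For deterministic $f$ and all $\mathbf a$,*
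$$\mathbb P\big(\mathfrak h^\delta(t,x_i)\le a_i\text{ for all }i\big)\to F^f_t(\mathbf a).$$

### 1.3 Earlier proofs, and what is new

Both theorems are due to Matetski, Quastel and Remenik [MQR]. They prove Theorem A by solving the biorthogonalization problem of [Sa, BFPS]; see [MR, BLSZ] for extensions. The simplest earlier proof I know is that of Nica, Quastel and Remenik [NQR1]. They verify the Kolmogorov equation through rank one perturbations of the hitting kernel, and then check the initial condition by a separate case analysis.

The proof of Theorem B in [MQR] rests on trace norm bounds for the discrete hitting kernels, uniform in the scaling parameter and in a spatial cutoff. These require steepest descent in five regimes, and they feed into propagation and Hölder estimates (Appendices A–C there).

A second route to convergence goes through the Airy line ensemble and the directed landscape [DOV, DV]; see also [ACH]. Its limit is identified with the determinant in [NQR2]. That identification treats finitely many wedges first and then uses the continuity results of [MQR] and [DOV].

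The proof below needs none of these inputs. It has three simplifications.

- **Theorem A becomes finite-dimensional linear algebra (§2).** The hitting kernel is evaluated by a telescoping sum. This turns the Fredholm determinant into an $N\times N$ determinant for which both the Kolmogorov equation and the initial condition take a few lines.
- **No discrete hitting kernel is estimated (§§3–4).** There is one asymptotic lemma, proved on a circle by dominated convergence. The limiting determinant only has to be continuous along one monotone sequence. The Feller property is then a consequence.
- **Tightness and localization need no rate of convergence and no tail bound for TASEP (§5).** Both follow from unimodality and the one-point limit.

Several ideas are borrowed:

- the column cancellation in §2, from Schütz [Sc];
- starting from finitely many wedges, from [NQR2];
- the split kernel (3), from [QR];
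- the variational coupling, from Seppäläinen [Se];
- control of sign changes under coupling, from Liggett [L];
- the use of the quadrangle inequality for tightness, from [DV];
- the comparison in Proposition 8(c), from [MQR];
- comparison with stationary increments, from Cator and Pimentel [CP, P]. In [P] this comparison relies on exit point estimates, which unimodality replaces here.

Besides textbook analysis and probability, we use three classical facts.

- **(F1)** Bernoulli product measures are invariant for TASEP [L].
- **(F2)** $F_{\rm GUE}(a)=\det(I-K_{\rm Ai})_{(a,\infty)}$ is a probability distribution function, where $K_{\rm Ai}(u,u')=\int_0^\infty\operatorname{Ai}(u+s)\operatorname{Ai}(u'+s)\,ds$ [TW].
- **(F3)** The upper semicontinuous functions $\mathbb R\to[-\infty,\infty]$ form a compact metrizable space under hypo-convergence [RW, Chapters 4 and 7].

We do not reprove the auxiliary estimates of [MQR], or the further properties of the process in [MQR, §4].

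## 2. Proof of Theorem A

Order the labels so that $n_1<\dots<n_m=N$, and write $y_k=X_0(k)$. Only the first $N$ particles matter.

Let $\mathcal F$ be the space of functions $F:\mathbb Z\to\mathbb R$ that vanish near $-\infty$ and, as $z\to+\infty$, differ from some polynomial $\Pi F$ by $O(z^{-r})$ for every $r$. Let $\mathcal P$ be the space of polynomials of degree less than $N$. Define
$$\Sigma F(z)=\sum_{z'<z}F(z'),\qquad \nabla F(z)=F(z+1)-F(z),\qquad R_TF(z)=e^{-T}\sum_{k\ge0}\frac{T^k}{k!}F(z-k).$$
These operators preserve $\mathcal F$. On $\mathcal F$ we have $\nabla=\Sigma^{-1}$, and $R_T$ commutes with $\Sigma$ and $\Pi$. On $\mathcal P$ the operators $R_T$, $T\in\mathbb R$, form a group. They preserve leading terms, so they have determinant one.

Put $e_{k,y}=\Sigma^k\mathbf 1_{\{y\}}$ and $p_{k,y}=\Pi e_{k,y}$. For $k\ge1$,
$$p_{k,y}(z)=\binom{z-y-1}{k-1},\qquad e_{k,y}=\chi_y\,p_{k,y}.$$
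Also $\nabla p_{k,y}=p_{k-1,y}$, and $p_{k,y}=0$ for $k\le0$.

### Step 1: the hitting operator

Substituting $2w$ for $w$ gives $J_T(p,q)=2^{p-q+1}e^{-T/2}[w^{q-1}](1-w)^pe^{Tw}$. Hence
$$\mathcal S_n(\zeta,z)=e^{T/2}2^{\zeta-z}(\nabla^nR_T\mathbf 1_{\{\zeta\}})(z),\qquad \bar{\mathcal S}_n(\zeta,z)=e^{-T/2}2^{z-\zeta}(R_{-T}\,p_{n,z})(\zeta). \tag{4}$$
For the first identity, $\nabla$ and $R_T$ multiply the generating function $\sum_zF(z)w^z$ by $(1-w)/w$ and $e^{T(w-1)}$. For the second, $p_{n,z}(\zeta)=[w^{n-1}](1-w)^{n-1+z-\zeta}$, and $R_{-T}$ acting in $\zeta$ multiplies this power by $e^{Tw}$.

Let $G_0=I$ and $G_l=\bar\chi_{y_1}\Sigma\cdots\bar\chi_{y_l}\Sigma$. Define $H:\mathcal P\to\mathcal F$ by
$$H=\sum_{l=0}^{N-1}G_l\,\chi_{y_{l+1}}\nabla^l .$$
Splitting the expectation in $K_T$ according to the value $l$ of $\sigma$, and using (4), we get
$$2^{z-z'}K_T(i,z;j,z')=-\mathbf 1_{i<j}\Sigma^{n_j-n_i}(z,z')+\big(\nabla^{n_i}R_THR_{-T}\,p_{n_j,z'}\big)(z). \tag{5}$$
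The conjugation by $2^z$ does not change the determinant.

The polynomials $p_{k,y_k}$, $1\le k\le N$, form a basis of $\mathcal P$. We claim that
$$Hp_{k,y_k}=e_{k,y_k}. \tag{6}$$
The terms with $l\ge k$ vanish. For $l<k$ we have $y_{l+1}\ge y_k$, so the $l$-th term is
$$G_l\,\chi_{y_{l+1}}e_{k-l,y_k}=G_l\,e_{k-l,y_k}-G_{l+1}\,e_{k-l-1,y_k}.$$
The sum telescopes, and $G_ke_{0,y_k}=0$ because $\bar\chi_y\Sigma\mathbf 1_{\{y\}}=0$. This proves (6). In particular $\Pi H=I$.

### Step 2: an $N\times N$ determinant

By (6), the range of $\nabla^{n_i}R_TH$ is spanned by the functions $R_Te_{k-n_i,y_k}$. These vanish below $y_k+k-n_i\ge y_N$. So if a minor of (5) involves a point $z<y_N$, the row with the smallest $z$ is zero. The Fredholm determinant is therefore an ordinary determinant on the finite set $\{(i,z):y_N\le z\le\alpha_i\}$.

Write vectors on this set as $g=(g_1,\dots,g_m)$. The determinant is $\det(I+U-VV')$, where, for $p\in\mathcal P$,
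$$(Ug)_i=\bar\chi_{\alpha_i}\sum_{j>i}\Sigma^{n_j-n_i}g_j,\qquad (Vp)_i=\bar\chi_{\alpha_i}\nabla^{n_i}R_THp,\qquad V'g=R_{-T}\Pi\sum_j\Sigma^{n_j}g_j .$$
Since $U$ is strictly triangular, this equals $\det_{\mathcal P}\big(I-V'(I+U)^{-1}V\big)$.

Put $\Lambda_j=\Sigma^{n_j}\chi_{\alpha_j}\nabla^{n_j}$ and $\Lambda=\Lambda_1\cdots\Lambda_m$. For $F\in\mathcal F$, define $g_m,\dots,g_1$ successively by
$$g_i=\bar\chi_{\alpha_i}\nabla^{n_i}\Big(F-\sum_{j>i}\Sigma^{n_j}g_j\Big). \tag{7}$$
Downward induction gives $F-\sum_{j\ge i}\Sigma^{n_j}g_j=\Lambda_i\cdots\Lambda_mF$. Thus
$$F-\Lambda F=\sum_j\Sigma^{n_j}g_j. \tag{8}$$
When $F=R_THp$, equation (7) says $(I+U)g=Vp$, and (8) gives $V'g=p-R_{-T}\Pi\Lambda R_THp$. By (6), the Fredholm determinant is
$$D_T(y):=\det\nolimits_{\mathcal P}(R_{-T}\Pi\Lambda R_TH)=\det\big[c_1(y_1),\dots,c_N(y_N)\big],\qquad c_k(y)=\Pi\Lambda R_T\,e_{k,y}. \tag{9}$$
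Here the columns are written in the basis $z^{k-1}/(k-1)!$. The change of basis to $(p_{k,y_k})$ is unitriangular. Column $k$ depends on the initial data only through $y_k$.

### Step 3: the backward equation

By (7) and (8), $\Pi F-\Pi\Lambda F$ is a linear function of the values $F(z)$ with $z\le N+\max_j\alpha_j$. Only finitely many of these are nonzero. So we may differentiate in $T$ under $\Pi\Lambda$, which gives
$$\partial_Tc_k(y)=c_k(y+1)-c_k(y).$$
Since $\mathbf 1_{\{y\}}-\mathbf 1_{\{y+1\}}=\nabla\mathbf 1_{\{y+1\}}$, for $k\ge2$ this also equals $-c_{k-1}(y+1)$.

Differentiate (9) column by column. If $y_{k-1}=y_k+1$, the derivative of column $k$ is minus column $k-1$, so that term vanishes. Every other term is the change in $D_T$ when particle $k$ jumps. Hence $\partial_TD_T=\mathcal LD_T$, where $\mathcal L$ is the generator of $N$-particle TASEP.

### Step 4: the initial condition

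Write $e_k=e_{k,y_k}$. If $n_j\ge k$, then $\nabla^{n_j}e_k$ vanishes below $y_k-(n_j-k)\ge y_{n_j}$. Therefore
$$\Lambda_je_k=e_k\qquad\text{if } n_j\ge k\text{ and } y_{n_j}>\alpha_j. \tag{10}$$

Suppose $y_{n_j}\le\alpha_j$ for some $j$. Take the largest such $j$ and put $k=n_j$. By (10), the factors $\Lambda_i$ with $i>j$ fix $e_k$. Moreover $\Lambda_je_k=\Sigma^k\chi_{\alpha_j}\mathbf 1_{\{y_k\}}=0$. So column $k$ vanishes, and $D_0(y)=0$.

Suppose instead that $y_{n_j}>\alpha_j$ for all $j$. In $\Lambda e_k$, the factors with $n_j\ge k$ act first and fix $e_k$. Each remaining factor $\Lambda_j=I-\Sigma^{n_j}\bar\chi_{\alpha_j}\nabla^{n_j}$ changes the polynomial part only in degrees below $n_j\le k-1$. So the matrix in (9) is unitriangular, and $D_0(y)=1$.

Thus $D_T$ and the probability in Theorem A solve $\partial_Tu_T=\mathcal Lu_T$ with the same initial value. For large $y$ we have $c_k(y)=R_Tp_{k,y}$, a polynomial in $y$. So at each fixed configuration, both solutions satisfy
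$$|\partial_T^ru_T|=|\mathcal L^ru_T|\le C(2N)^r(1+r)^C,$$
locally uniformly in $T$. Both therefore equal their common Taylor series at $T=0$. ∎

**Remark.** The path integral form in [MQR, Theorem 2.6] also follows. After the same conjugation, its kernel is the product of $\nabla^NR_TH$ and $R_{-T}\Pi(I-\Lambda)\Sigma^N$. Its rows vanish below $y_N$ and its columns vanish above $\max_j\alpha_j$. Exchanging the two factors in this finite determinant gives (9). Particles placed at $+\infty$ are removed by relabelling, since (4) gives $\mathcal S_n^*Q^\ell=\mathcal S_{n-\ell}^*$.

## 3. The limiting determinant

Fix $t>0$, points $x_1<\dots<x_m$, and a number $a<\min_ia_i$. Throughout, $u,u'\ge a$. Constants may depend on these parameters and on $\kappa$.

**Lemma 1.** *Suppose that, with $\kappa=m+1$,*
$$|K(i,u;j,u')|\le C\big(e^{-\kappa(u+u')}+\mathbf 1_{i<j}\,e^{-\kappa|u-u'|}\big). \tag{11}$$
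*Then the series $\det(I-K)_{\{(i,u):u>a_i\}}$ converges absolutely and is continuous in $\mathbf a$. It is also continuous under pointwise convergence of kernels satisfying (11) with a common $C$.*

*Proof.* The kernel $e^{iu-ju'}K(i,u;j,u')$, where $i,j$ are the indices, has the same minors as $K$ and is bounded by $C'e^{-u}$. By Hadamard's inequality, a $k\times k$ minor is at most $C'^kk^{k/2}e^{-(u_1+\dots+u_k)}$ in absolute value. Apply dominated convergence. ∎

Call $f\in\mathrm{UC}$ *elementary* if it equals $-\infty$ outside a finite set. For general $f$, choose points $d_1,d_2,\dots$ such that the pairs $(d_l,f(d_l))$ form a dense subset of $\{(y,f(y)):f(y)>-\infty\}$. Let $f_n$ equal $f$ on $\{0,d_1,\dots,d_n\}$ and $-\infty$ elsewhere. For every continuous $\varphi$,
$$\sup(f_n+\varphi)\uparrow\sup(f+\varphi). \tag{12}$$

**Lemma 2.** *For $f\in\mathrm{UC}$, the kernel (3) is well defined and satisfies (11). Moreover $F_t^{f_n}(\mathbf a)\to F_t^f(\mathbf a)$.*

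*Proof.* Taking absolute values in (1) gives
$$|S_{t,x}(v)|\le(\kappa t+x)^{-1/2}\exp\big(t\kappa^3/3+x\kappa^2+\kappa v\big). \tag{13}$$
Let $\gamma=\Gamma(f)$. Fix $x$ and a large $\kappa$. For $s\ge0$ and $b\le\gamma(1+s)$, apply (13) with $x-s$ and $\kappa+s/t$ in place of $x$ and $\kappa$:
$$|S_{t,x-s}(b-u)|\le\exp\Big(-\frac{2s^3}{3t^2}+C(1+s^2)+\kappa(b-u)\Big)\le C'\exp\Big(-\frac{s^3}{2t^2}-\kappa|b|-\kappa u\Big).$$
The second step uses $b\le2\gamma(1+s)-|b|$.

At a finite hitting time $\tau=\tau^\pm(v)$ we have $v+W_\tau\le\gamma(1+\tau)$. Hence
$$|S_{t,x-\tau}(v+W_\tau,u)|\le C'e^{-\kappa(|v|+u)}Z,\qquad Z=\sup_{s\ge0}e^{\kappa|W_s|-s^3/(2t^2)}. \tag{14}$$
By the reflection principle, $\mathbb EZ\le4\sum_{k\ge0}e^{\kappa^2(k+1)-k^3/(2t^2)}<\infty$.

Using $\kappa+1$ in (14) and $\kappa$ in (13), we obtain
$$|S^\pm_x(v,u)|\le Ce^{-(\kappa+1)(|v|+u)},\qquad |S_{t,x}(v,u)|\le Ce^{\kappa(v-u)}.$$
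Integrating in $v$ bounds each of the three products in (3) by $Ce^{-\kappa(u+u')}$. The remaining term is Gaussian. This gives (11), with one constant for $f$ and all the $f_n$.

For the convergence, fix the path $W$. Let $\tau(v)$ and $\tau_n(v)$ be the times $\tau^+$ for $f$ and $f_n$. The sequence $\tau_n(v)$ is nonincreasing. We claim that
$$\tau(v)\le\lim_n\tau_n(v)\le\tau(v')\qquad\text{for all }v'>v.$$
The first inequality holds because $f_n\le f$. For the second, suppose $s=\tau(v')<\infty$. Then $v+W_s<f(s)$. If $s=0$, then $\tau_n(v)=0$. If $s>0$, there are points $d_l$ arbitrarily close to $s$ with $v+W_{d_l}<f(d_l)$. This proves the claim.

The function $\tau:\mathbb R\to[0,\infty]$ is monotone, so it has countably many discontinuities. Thus $\tau_n\to\tau$ for almost every $(v,W)$. Where $\tau$ is infinite, so is every $\tau_n$. The same holds for $\tau^-$. By (14) and dominated convergence, $K_t^{f_n}\to K_t^f$ pointwise. Lemma 1 finishes the proof. ∎

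**Lemma 3.** *Let $f$ be elementary, and finite exactly on the set $D$. For $E=\{y_1<\dots<y_s\}\subset D$ put*
$$M_E=(S_{t,y_1-x_i})^*\,\bar\chi_{f(y_1)}S_{0,y_2-y_1}\bar\chi_{f(y_2)}\cdots S_{0,y_s-y_{s-1}}\bar\chi_{f(y_s)}\,S_{t,x_j-y_s}.$$
*Then*
$$K^f_t(i,\cdot\,;j,\cdot)=-\mathbf 1_{i<j}S_{0,x_j-x_i}+\sum_{\emptyset\ne E\subset D}(-1)^{|E|-1}M_E. \tag{15}$$

*Proof.* For any events $A_1,A_2,\dots$,
$$\mathbf 1_{A_k}\prod_{l<k}(1-\mathbf 1_{A_l})=\sum_{E:\,\max E=k}(-1)^{|E|-1}\prod_{l\in E}\mathbf 1_{A_l}. \tag{16}$$
Apply this to the first hit. The Markov property gives
$$S^+_{x_j}=\sum_{\emptyset\ne E\subset D\cap[0,\infty)}(-1)^{|E|-1}S_{0,y_1}\bar\chi_{f(y_1)}S_{0,y_2-y_1}\cdots\bar\chi_{f(y_s)}S_{t,x_j-y_s},$$
and there is a mirror formula for $S^-_{-x_i}$.

By (1) and Fubini, $S_{0,y}S_{t,x}=S_{t,x+y}$ for $y\ge0$. All the integrals here converge absolutely, by (13) and Gaussian decay. The three products in (3) therefore add up to
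$$\sum(-1)^{|E_-|+|E_+|-1}M_{E_-\cup E_+},$$
summed over $E_-\subset D\cap(-\infty,0]$ and $E_+\subset D\cap[0,\infty)$, not both empty. A set $E\not\ni0$ occurs once. A set $E\ni0$ occurs three times, with total coefficient $(-1)^{|E|-1}(1+1-1)$. ∎

## 4. Finitely many wedges

The next lemma is the only asymptotic analysis in the paper.

**Lemma 4.** *Let $t\ge0$ and $T=2t\delta^{-3}$. Let $x,v\in\mathbb R$, with $x>0$ if $t=0$. Suppose the integers $p,q$ depend on $\delta$ so that*
$$\delta^2(q-p)/2\to x,\qquad \delta(p+q-T/2)\to v.$$
*Then $\delta^{-1}J_T(p,q)\to S_{t,x}(v)$. Moreover, for every $\kappa>0$ there is a $C$ such that, for all small $\delta$:*

- *if $t>0$, then $\delta^{-1}|J_T(p-k,q-l)|\le Ce^{-\kappa\delta(k+l)}$ for all integers $k,l\ge0$;*
- *if $t=0$, then $\delta^{-1}|J_0(p,q-l)|\le Ce^{-\kappa\delta|l|}$ for all integers $l$.*

*Proof.* Fix a real $\kappa$ with $\kappa t+x>0$. Use the circle $w=e^{-\delta\omega}$, where $\omega=\kappa+i\nu$ and $|\nu|\le\pi/\delta$. With $\phi(w)=(2-w)^pw^{-q}e^{T(w-1)/2}$,
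$$\delta^{-1}J_T(p,q)=\frac1{2\pi}\int\phi(w)\,w\,d\nu .$$
For fixed $\omega$ put $\eta=1-w=\delta\omega+O(\delta^2)$. Since $p,q=O(\delta^{-3})$,
$$\log\phi(w)=(p+q-T/2)\eta+(q-p)\frac{\eta^2}2+(p+q)\frac{\eta^3}3+O(\delta)\longrightarrow v\omega+x\omega^2+\frac{t\omega^3}3 .$$

To dominate the integrand, let $\rho=e^{-\kappa\delta}$ and $s=\rho-\operatorname{Re}w$, so that $s\ge c\delta^2\nu^2$ for some $c>0$. Then
$$\log\frac{|\phi(w)|}{\phi(\rho)}=\frac p2\log\Big(1+\frac{4s}{(2-\rho)^2}\Big)-\frac{Ts}2,\qquad 2p=\frac T2-(2x+o(1))\delta^{-2}.$$
If $t>0$, then $p>0$, and $\log(1+r)\le r$ bounds the first expression by
$$s\big(2p(2-\rho)^{-2}-T/2\big)=-\big(2\kappa t+2x+o(1)\big)\delta^{-2}s.$$
If $t=0$, then $p\sim-x\delta^{-2}$, and the logarithm multiplying $p/2$ is at least $cs$ because $s$ is bounded. In both cases $|\phi(w)|\le Ce^{-c'\nu^2}$ with $c'>0$. Dominated convergence gives the limit.

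Lowering $q$ by $l$ multiplies $|\phi|$ by $e^{-\kappa\delta l}$. If $\kappa>0$, lowering $p$ by $k\ge0$ multiplies it by at most $(2-\rho)^{-k}\le e^{-\kappa\delta k/2}$. The bounds follow, since $\kappa$ may be arbitrarily large, and may have either sign when $t=0$. ∎

Let $f$ be elementary, with values $b_1,\dots,b_r$ at the points $d_1>\dots>d_r$. Round $2\delta^{-2}d_k$ and $\delta^{-1}b_k$ down to even integers $\zeta_k$ and $\beta_k$, and take
$$h_0(z)=\max_k\big(\beta_k-|z-\zeta_k|\big). \tag{17}$$
Then $\mathfrak h^\delta(0,\cdot)\to f$ in UC.

**Proposition 5.** *For the initial data (17) and $t>0$,*
$$\mathbb P\big(\mathfrak h^\delta(t,x_i)\le a_i\text{ for all }i\big)\to F_t^f(\mathbf a).$$

*Proof.* Let $T=2t\delta^{-3}$ and take $\delta$ small. Round $2\delta^{-2}x_i$ and $\delta^{-1}a_i-T/2$ down to even integers $z_i$ and $r_i$. Rounding changes rescaled heights by $O(\delta)$, and $F^f_t$ is continuous. So it suffices to treat the event that $h_T(z_i)\le r_i$ for all $i$.

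With $c=\zeta_1+\beta_1$, we have $h_T(z)=c-z-2\,\#\{n:X_T(n)\ge z\}$. Put
$$n_i=(c-z_i-r_i)/2,\qquad \ell_k=(c-\zeta_k-\beta_k)/2 .$$
Then $0=\ell_1<\dots<\ell_r<n_m<\dots<n_1$. The event becomes $\{X_T(n_i)>z_i-1\text{ for all }i\}$, so Theorem A applies.

Initially, the particles labelled $\ell_k+1,\dots,\ell_{k+1}$ occupy the consecutive sites $\zeta_k-1,\zeta_k-2,\dots$, where $\ell_{r+1}=\infty$. The walk $\xi$ drops by at least one at each step. So $\sigma$ is the first $\ell_k$ with $\xi_{\ell_k}\ge\zeta_k$. Write $\pi_k=\chi_{\zeta_k-1}$. By (16) and $\mathcal S_n^*Q^\ell=\mathcal S^*_{n-\ell}$, the second term of $K_T(i,\cdot\,;j,\cdot)$ is
$$\sum_{s\ge1}\ \sum_{k_1<\dots<k_s}(-1)^{s-1}\,\mathcal S^*_{n_i-\ell_{k_1}}\pi_{k_1}Q^{\ell_{k_2}-\ell_{k_1}}\pi_{k_2}\cdots\pi_{k_s}\bar{\mathcal S}_{n_j-\ell_{k_s}}. \tag{18}$$

Parametrize an outer variable with index $i$, and an inner variable at $\pi_k$, by
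$$z=z_i-1-\lfloor(u-a_i)/\delta\rfloor\quad(u>a_i),\qquad \zeta=\zeta_k+\lfloor(b_k-v)/\delta\rfloor\quad(v\le b_k).$$
All sums, including those in the Fredholm series, become integrals. Each factor $\mathcal S$, $\bar{\mathcal S}$ or power of $Q$ acquires a prefactor $\delta^{-1}$. We have
$$u=\delta(c-z-2n_i+T/2)+O(\delta),\qquad v=\delta(c-\zeta-2\ell_k)+O(\delta),$$
and $Q^n(z,z')=J_0(-n,1-n+z-z')$. Lemma 4 now gives the following table. For the bounds, take $p,q$ in the lemma to be their values when the floors vanish.

| Factor | Pointwise limit | Bound on its modulus |
|---|---|---|
| $\delta^{-1}\mathcal S_{n_i-\ell_k}(\zeta,z)$ | $S_{t,x_i-d_k}(v,u)$ | $Ce^{\kappa(v-u)}$ |
| $\delta^{-1}\bar{\mathcal S}_{n_j-\ell_k}(\zeta,z')$ | $S_{t,d_k-x_j}(v,u')$ | $Ce^{\kappa(v-u')}$ |
| $\delta^{-1}Q^{\ell_{k'}-\ell_k}(\zeta,\zeta')$, $k<k'$ | $S_{0,d_k-d_{k'}}(v,v')$ | $Ce^{-\kappa\lvert v-v'\rvert}$ |
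| $\delta^{-1}Q^{n_j-n_i}(z,z')$, $j<i$ | $S_{0,x_i-x_j}(u,u')$ | $Ce^{-\kappa\lvert u-u'\rvert}$ |

The inner variables $v$ are bounded above. So in each term of (18), the product of the bounds is integrable, with integral at most $Ce^{-\kappa(u+u')}$. By dominated convergence and (15),
$$\delta^{-1}K_T(i,z;j,z')\to K^f_t(j,u';i,u).$$
The transposed kernels satisfy (11) uniformly, so Lemma 1 completes the proof. ∎

Let $\mathfrak a^\delta(x)$ denote $\mathfrak h^\delta(t,x)$ for $h_0(z)=-|z|$. For this single wedge and $m=1$, formulas (2) and (15) give a conjugate of the rescaled Airy kernel. Thus
$$\mathbb P\big(\mathfrak a^\delta(x)+x^2/t\le a\big)\to F_{\rm GUE}(t^{-1/3}a)\qquad\text{for each fixed }x,a\in\mathbb R. \tag{19}$$
By (F2), the limit is a probability law, and it does not depend on $x$. This is the only consequence of the formulas used in the next section.

## 5. Tightness from unimodality

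A ring at $z$ applies the map $\theta_z$ that replaces $h(z)$ by
$$\max\big(h(z-1),h(z+1)\big)-1$$
and changes nothing else. This formula makes sense for any $h:\mathbb Z\to\mathbb R$. Let $\Phi$ be the evolution over $[0,T]$, with the same clocks for all initial data. Almost surely there are sites with no ring arbitrarily far out in both directions. So on each finite window, $\Phi$ agrees with a finite composition of maps $\theta_z$.

Call a function *unimodal* if it never strictly increases after strictly decreasing. Let $w_\zeta(z)=-|z-\zeta|$.

**Lemma 6.** *Let $h,g$ be height functions.*

(a) *$\Phi$ commutes with suprema and with adding constants. In particular, $\Phi h(z)=\sup_\zeta\big(h(\zeta)+\Phi w_\zeta(z)\big)$.*

(b) *If $h-g$ is nondecreasing, so is $\Phi h-\Phi g$. If $h-g$ is unimodal, so is $\Phi h-\Phi g$.*

(c) *The array $(\Phi w_\zeta(z))_{\zeta,z}$ has the same law as its transpose.*

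*Proof.* (a) Each $\theta_z$ has these properties, and $h=\sup_\zeta(h(\zeta)+w_\zeta)$.

(b) After applying $\theta_z$ to both functions, the new value of $h-g$ at $z$ lies between its values at $z-1$ and $z+1$. Such a replacement preserves both properties.

(c) Since $g(z)-1\le g(z\pm1)$, and likewise for $h$,
$$\sup(\theta_zh+g)=\sup_{z'\ne z}(h+g)(z')=\sup(h+\theta_zg).$$
Let $\Theta$ be a finite composition of these maps and $\Theta'$ the composition in reverse order. Then
$$\Theta w_\zeta(z)=\sup(\Theta w_\zeta+w_z)=\sup(w_\zeta+\Theta'w_z)=\Theta'w_z(\zeta).$$
The law of the clocks is invariant under time reversal. ∎

Fix $t>0$, $T=2t\delta^{-3}$, and a sequence $\delta\to0$. We write $O_P(1)$ for random variables $Z^\delta$, not depending on the spatial variables, with $\lim_{R\to\infty}\limsup_\delta\mathbb P(|Z^\delta|>R)=0$.

For $\lambda\in\mathbb R$, start TASEP from a walk through the origin whose steps are i.i.d. $\pm1$ with mean $\lambda\delta/2$, independent of the clocks. Let $\mathfrak g^\lambda(s,x)$ be its rescaled height, and put $B_s^\lambda(x)=\mathfrak g^\lambda(s,x)-\mathfrak g^\lambda(s,0)$.

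By (F1), the law of $B_s^\lambda$ does not depend on $s$. By Donsker's theorem, $B^\lambda_s(x)-\lambda x$ converges to a two-sided Brownian motion of variance $2|x|$. Also, for fixed $s$ and $\lambda$,
$$|B^\lambda_s(x)-\lambda x|\le|x|+O_P(1)\qquad\text{for all }x. \tag{20}$$
Indeed, by Kolmogorov's inequality, the left side exceeds $2^{k-1}R$ somewhere on $|x|\le2^kR$ with probability at most $C/(2^kR)$. Sum over $k\ge0$.

**Lemma 7.** *The functions $\mathfrak a^\delta$ are tight in $C(\mathbb R)$. For every $\gamma>0$,*
$$\sup_x\big(\mathfrak a^\delta(x)+\gamma|x|\big)=O_P(1).$$

*Proof.* For any height function $g$, the difference $w_0-g$ is unimodal. By Lemma 6(b), $D^\lambda=\mathfrak a^\delta-B_t^\lambda$ is unimodal for every $\lambda$. Fix $\eta>0$.

*Equicontinuity.* Fix $M$. By (19) and Donsker's theorem, we can choose $\lambda$ so large that
$$D^{-\lambda}(M)<D^{-\lambda}(M+1)\qquad\text{and}\qquad D^{\lambda}(-M-1)>D^{\lambda}(-M)$$
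with probability at least $1-\eta$ for all small $\delta$. On this event, unimodality makes $D^{-\lambda}$ nondecreasing and $D^\lambda$ nonincreasing on $[-M,M]$. That is, for $-M\le x<x'\le M$,
$$B_t^{-\lambda}(x')-B_t^{-\lambda}(x)\le\mathfrak a^\delta(x')-\mathfrak a^\delta(x)\le B_t^{\lambda}(x')-B_t^{\lambda}(x).$$
The two walks are tight in $C(\mathbb R)$, and $\mathfrak a^\delta(0)=O_P(1)$. Since $\eta$ and $M$ are arbitrary, $\mathfrak a^\delta$ is tight.

*Decay.* Now take $\lambda=\gamma+1$. We have
$$D^{-\lambda}(L)-D^{-\lambda}(0)=-\frac{L^2}t+\lambda L+\Big[\mathfrak a^\delta(L)+\frac{L^2}t\Big]-\mathfrak a^\delta(0)-\big[B_t^{-\lambda}(L)+\lambda L\big].$$
As $\delta\to0$, the first bracket has a limit law that does not depend on $L$. The last bracket tends to a centred Gaussian of variance $2L$. So we can fix $L$ large enough that the difference is negative with probability at least $1-\eta$ for all small $\delta$.

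On this event, unimodality gives $D^{-\lambda}(x)\le D^{-\lambda}(0)$ for all $x\ge L$. By (20),
$$\mathfrak a^\delta(x)+\gamma x\le\mathfrak a^\delta(0)+B_t^{-\lambda}(x)+\gamma x\le O_P(1)\qquad(x\ge L).$$
The interval $[0,L]$ is covered by tightness, and $x\le0$ follows by reflection. ∎

For $x,y\in\frac12\delta^2\mathbb Z$ define the *sheet*
$$\mathcal A^\delta(y,x)=\delta\,\Phi w_{2\delta^{-2}y}(2\delta^{-2}x)+t\delta^{-2},$$
and interpolate bilinearly. For a function $\mathcal A$ on $\mathbb R^2$, write
$$(f\star\mathcal A)(x)=\sup_y\big(f(y)+\mathcal A(y,x)\big),\qquad N_M(\mathcal A)=\sup_{|x|\le M,\ y\in\mathbb R}\big(\mathcal A(y,x)+M|y|\big).$$
Each rescaled function changes by at most $\delta$ over one lattice step in any variable. So Lemma 6(a) gives, uniformly in $x$,
$$\mathfrak h^\delta(t,\cdot)=\mathfrak h^\delta(0,\cdot)\star\mathcal A^\delta+O(\delta). \tag{21}$$

**Proposition 8.**

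(a) *The sheets $\mathcal A^\delta$ are tight in $C(\mathbb R^2)$.*

(b) *$N_M(\mathcal A^\delta)=O_P(1)$ for every $M$.*

(c) *If $\Gamma(\mathfrak h^\delta(0,\cdot))=O_P(1)$, then $\Gamma(\mathfrak h^\delta(t,\cdot))=O_P(1)$.*

*Proof.* For $\zeta<\zeta'$, the difference $w_{\zeta'}-w_\zeta$ is nondecreasing. Lemma 6(b) gives the quadrangle inequality
$$\mathcal A^\delta(y,x')-\mathcal A^\delta(y,x)\le\mathcal A^\delta(y',x')-\mathcal A^\delta(y',x)\qquad(y\le y',\ x\le x'), \tag{22}$$
which bilinear interpolation preserves. Choose a lattice point $L\in[M,M+1]$. By translation invariance and Lemma 6(c), the functions $\mathcal A^\delta(\pm L,\cdot)$ and $\mathcal A^\delta(\cdot,\pm L)$ have the law of $\mathfrak a^\delta(\cdot\mp L)$.

(a) By (22), each increment parallel to an axis in $[-L,L]^2$ lies between the corresponding increments on two opposite sides of the square. Apply Lemma 7 to the four sides.

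(b) For $|x|\le L$ and $\pm y\ge0$, inequality (22) gives
$$\mathcal A^\delta(y,x)\le\mathcal A^\delta(y,\pm L)+\mathfrak a^\delta(x)-\mathfrak a^\delta(\pm L).$$
Apply Lemma 7 again.

(c) Fix $\gamma$ and put $\lambda=\gamma+1$. On the event $\Gamma(\mathfrak h^\delta(0,\cdot))\le\gamma$, (20) gives $\mathfrak h^\delta(0,\cdot)\le\max_\pm B_0^{\pm\lambda}+O_P(1)$. By Lemma 6(a),
$$\mathfrak h^\delta(t,x)\le\max_\pm\big(\mathfrak g^{\pm\lambda}(t,0)+B_t^{\pm\lambda}(x)\big)+O_P(1).$$
By (20), (21) and part (b), $\mathfrak g^{\pm\lambda}(t,0)\le O_P(1)$. By (20), $B_t^{\pm\lambda}(x)\le(\lambda+1)|x|+O_P(1)$. Since $\gamma$ is arbitrary, (c) follows. ∎

## 6. Proof of Theorem B

We first record three elementary facts about UC.

**Lemma 9.**

(a) *Let $f_n\to f$ in UC. Let $\mathcal A_n\to\mathcal A$ in $C(\mathbb R^2)$, with $\limsup_nN_M(\mathcal A_n)<\infty$ for every $M$. Then $f\star\mathcal A$ is finite and continuous, and $f_n\star\mathcal A_n\to f\star\mathcal A$ locally uniformly.*

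(b) *Every $f\in\mathrm{UC}$ is the UC limit, as $\delta\to0$, of rescaled height functions.*

(c) *If random $f_n$ converge in distribution in UC, then $\Gamma(f_n)=O_P(1)$.*

*Proof.* (a) It suffices to show that $(f_n\star\mathcal A_n)(x_n)$ tends to the finite limit $(f\star\mathcal A)(x)$ whenever $x_n\to x$.

For each $y$, choose $y_n\to y$ with $f_n(y_n)\to f(y)$. This shows that the lower limit is at least $(f\star\mathcal A)(x)>-\infty$. Taking $M$ large gives $f_n(y)+\mathcal A_n(y,x_n)\le C-|y|$ for all $y$ and all large $n$. So the suprema are bounded and are attained in a fixed compact set. Along any convergent subsequence of maximizers, the first condition of hypo-convergence gives the matching upper bound.

(b) Let $f^\delta(x)=\sup_y(f(y)-2|x-y|/\delta)$. For small $\delta$, these functions are $2/\delta$-Lipschitz, satisfy $\Gamma(f^\delta)\le\Gamma(f)$, and decrease to $f$. Hence they converge to $f$ in UC. Let $h_0(z)$ be the largest integer of the parity of $z$ that does not exceed $\delta^{-1}f^\delta(\delta^2z/2)$. This is a height function, and its rescaling is within $O(\delta)$ of $f^\delta$.

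(c) Let $f$ be the limit. If the claim fails, there are $\eta>0$ and $n_k\to\infty$ with $\mathbb P(\Gamma(f_{n_k})>k)>\eta$. The set $\{\Gamma\le k\}$ is closed under hypo-convergence. So there is a hypo-continuous $\psi_k$ with values in $[0,1]$ that vanishes on this set and has $\mathbb E\psi_k(f_{n_k})>\eta$.

The function $\sup_{k\ge j}\psi_k$ is continuous on UC, because it is a finite maximum on each set $\{\Gamma\le C\}$. Testing against it gives $\mathbb P(\Gamma(f)>j)\ge\eta$ for every $j$. This contradicts $f\in\mathrm{UC}$. ∎

**Step 1: subsequential limits.** Take initial data as in part 3 of the theorem, put $t_0=0$, and take any sequence $\delta\to0$. Let $\mathcal A_j^\delta$ be the sheet built from the clocks between rescaled times $t_{j-1}$ and $t_j$. These sheets and the initial data are independent.

By (F3), Lemma 9(c) and Proposition 8, the following are jointly tight:

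- the profiles $\mathfrak h^\delta(t_j,\cdot)$, $0\le j\le k$, under hypo-convergence;
- the sheets $\mathcal A_j^\delta$ in $C(\mathbb R^2)$;
- the extended real numbers $\Gamma(\mathfrak h^\delta(t_j,\cdot))$ and $N_M(\mathcal A_j^\delta)$, $M\in\mathbb N$, all of which are $O_P(1)$.

By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and assume that all of them converge almost surely, the numbers to finite limits. Then $\mathfrak h^\delta(0,\cdot)\to f$ in UC and $\mathcal A_j^\delta\to\mathcal A_j$, where $f,\mathcal A_1,\dots,\mathcal A_k$ are independent.

By (21), Lemma 9(a) and induction on $j$, almost surely
$$\mathfrak h^\delta(t_j,\cdot)\to\mathfrak h_j,\qquad\text{where }\mathfrak h_0=f\text{ and }\mathfrak h_j=\mathfrak h_{j-1}\star\mathcal A_j. \tag{23}$$
For $j\ge1$ the convergence is locally uniform. It also holds in UC, because $\Gamma$ stays bounded.

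**Step 2: identification.** Fix $t>0$, and let $\mathcal A$ be any subsequential limit in law of the sheets $\mathcal A^\delta$. By Step 1 and Lemma 9(b), for each deterministic $f\in\mathrm{UC}$, the function $f\star\mathcal A$ is almost surely a continuous element of UC. We claim that
$$\mathbb P\big((f\star\mathcal A)(x_i)\le a_i\text{ for all }i\big)=F_t^f(\mathbf a). \tag{24}$$

For elementary $f$, apply Step 1 to the data (17). Then (24) follows from Proposition 5 and the continuity of $F_t^f$ in $\mathbf a$.

For general $f$, take the elementary functions $f_n$ of §3. By (12), $f_n\star\mathcal A\uparrow f\star\mathcal A$. So the events in (24) for $f_n$ decrease to the event for $f$. By Lemma 2 the determinants converge as well. This proves (24).

Define $P_t(f,\cdot)$ as the law of $f\star\mathcal A$. The law of a random continuous function is determined by its finite-dimensional distributions. So $P_t(f,\cdot)$ does not depend on the choice of $\mathcal A$, and part 1 holds.

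**Step 3: the Feller property.** Let $f_n\to f$ be any convergent sequence in UC, with $f_n\le\bar f:=\gamma(1+|\cdot|)$. By Step 1, every $N_M(\mathcal A)$ is almost surely finite. So Lemma 9(a) gives $f_n\star\mathcal A\to f\star\mathcal A$ locally uniformly. These functions lie below $\bar f\star\mathcal A\in\mathrm{UC}$, so the convergence holds almost surely in UC. Thus $P_t$ preserves bounded continuous functions.

**Step 4: convergence and the Markov property.** By independence, the sequence $(\mathfrak h_j)$ in (23) is a Markov chain with transition kernels $P_{t_j-t_{j-1}}$. Its law does not depend on the subsequence. So $(\mathfrak h^\delta(t_j,\cdot))_{j\le k}$ converges to it in distribution as $\delta\to0$, in $\mathrm{UC}^k$ and in the locally uniform topology.

Now fix $f\in\mathrm{UC}$ and approximate it as in Lemma 9(b). Using the single time $s+t$, the limit law of $\mathfrak h^\delta(s+t,\cdot)$ is $P_{s+t}(f,\cdot)$. Using the two times $s$ and $s+t$, it is $P_sP_t(f,\cdot)$. Hence $P_sP_t=P_{s+t}$, which completes part 2. The limiting chain is therefore the KPZ fixed point sampled at the times $t_j$.

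The last assertion of part 3 holds for every $\mathbf a$ because $F_t^f$ is continuous. ∎
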